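\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\fli}{\operatorname{li}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fbar}{\bar{\mathbb{F}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Finite and $p$-adic multiple polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The finite polylogarithm $\fli_n(z)=\sum_{0<k<p}z^k/k^n$ was studied by
Kontsevich for $n=1$ and by Elbaz-Vincent and Gangl for all $n$~\cite{EG}.
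Kontsevich predicted that it comes from Coleman's $p$-adic
polylogarithms~\cite{Col} by differentiation and reduction, and
Besser~\cite{Bes} proved this in the following form. Put $W=W(\Fbar_p)$,
write $\sigma(z)$ for the $p$-th root of the reduction of $z\in W$, and let
\[
 D=z(1-z)\frac{d}{dz},\qquad
 F_n(z)=\sum_{k=0}^{n-1}\frac{(-1)^k(k-n)}{k!}\log^k(z)\Li_{n-k}(z).
\]
If $n>1$ and $p>n+1$, then
\begin{equation}\label{besser}
 p^{1-n}DF_n(z)\equiv\fli_{n-1}(\sigma(z))\pmod p
 \qquad(z\in W,\ |z|=|1-z|=1),
\end{equation}
and no other rational coefficients work for all these primes. Sakugawa and
Seki found an \'etale analogue~\cite{SS2}. For multiple sums, the results
known to us concern roots of unity. Jarossay~\cite{J1,J2} expressed multiple
harmonic sums at roots of unity by series of cyclotomic $p$-adic multiple zeta
values, proving a conjecture of Akagi, Hirose and Yasuda. Integrality bounds
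such as that of Chatzistamatiou~\cite{Cha} turn these series into
congruences. In this note we show that \eqref{besser} is the leading term of
an exact identity, valid for every prime, in every depth and in any number of
variables. We also find the exact range of primes in \eqref{besser} and extend
the uniqueness statement to all iterated integrals.

We need some notation. Consider power series in noncommuting letters
$e_0,\dots,e_N$. Write $f[w]$ for the coefficient of a word $w$, $\ell(w)$ for
its length, and $t^e=\exp(e\log t)$, for a fixed branch of the logarithm. Let
$z=(z_1,\dots,z_N)$ have distinct entries in $\C_p^\times$, with $z_N=1$. Let
$G(t)$ be the Coleman solution of
\begin{equation}\label{KZ}
 dG=\Big(e_0\frac{dt}{t}+\sum_{i=1}^Ne_i\omega_i\Big)G,\qquad
 \omega_i=\frac{z_i\,dt}{1-z_it},
\end{equation}
of the form $(1+O(t))t^{e_0}$ near $0$. Near $1/z_i$ one has
$G=h_i(t)(1-z_it)^{-e_i}\Phi_i$, with $h_i$ analytic, $h_i(1/z_i)=1$ and
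$\Phi_i$ independent of $t$. The functions $\Phi_i[w]$ of $z$ are regularized
$p$-adic multiple polylogarithms of weight $\ell(w)$. Let $\mu$ be the
continuous algebra automorphism with $\mu(e_0)=e_0$ and
$\mu(e_i)=\Phi_i^{-1}e_i\Phi_i$, and put
\[
 A_i=\mu^{-1}(e_i),\qquad M=\sum_{i=1}^Nz_iA_i,\qquad
 D=\sum_{i<N}z_i(1-z_i)\frac{\partial}{\partial z_i}.
\]
As $\mu^{-1}=\sum_{j\ge0}(1-\mu)^j$, each $A_i[w]$ is an explicit polynomial
over $\Z$, of weight $\ell(w)-1$, in the coefficients of
$\Phi_1,\dots,\Phi_N$.

To a word
\begin{equation}\label{word}
 w=e_{i_r}e_0^{k_r-1}e_{i_{r-1}}\cdots e_{i_1}e_0^{k_1-1}e_{i_0}
 \qquad(r\ge0,\ i_j\ge1,\ k_j\ge1)
\end{equation}
and to roots of unity $\alpha_1,\dots,\alpha_N$ of order prime to $p$ we attach
\begin{align*}
 \fli_w(z)&=\sum_{0<n_1<\dots<n_r<p}
 \frac{z_{i_0}^{n_1}z_{i_1}^{n_2-n_1}\cdots z_{i_r}^{p-n_r}}
      {n_1^{k_1}\cdots n_r^{k_r}},\\
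 \Lambda_w(\alpha)&=\sum_{\substack{0<x_1<\dots<x_r<1\\ x_j\in\Z[1/p]}}
 \frac{\alpha_{i_0}^{x_1}\alpha_{i_1}^{x_2-x_1}\cdots\alpha_{i_r}^{1-x_r}}
      {x_1^{k_1}\cdots x_r^{k_r}}.
\end{align*}
Fractional powers are taken among the roots of unity of order prime to $p$,
and the second sum converges in $W$. The words with $i_r=N$ give all the finite
multiple polylogarithms of~\cite{SS1}. When $z_i$ is a unit, $\alpha_i$ will
be the root of unity of order prime to $p$ with the same reduction. Let $X$ be
the set of $z\in W^N$ as above whose entries have distinct nonzero reductions.
Let $R=|p|^{1/(p-1)}$, and let $p^{[j]}$ be the ideal of $W$ generated by the
$p^k/k!$ with $k\ge j$.

\begin{theorem}\label{main}
Let $N\ge2$. For each nonempty word $w$ there is a polynomial $F_w$ of weight
$\ell(w)$ in the coefficients of the $\Phi_i$, defined over $\Z[1/\ell(w)!]$
and independent of $p$, with $DF_w=M[w]$. For $w$ as in \eqref{word}, of
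length $n$, the following hold.
\begin{enumerate}
\item For every prime $p$ and every tuple $z$ of units with
$|z_i-\alpha_i|<R$ for all $i$,
\begin{equation}\label{identity}
 \sum_{l=0}^\infty DF_{e_0^lw}(z)=\Lambda_w(\alpha).
\end{equation}
For every $p$, every $z\in X$ and every $L\ge0$, the sum over $l\le L$ is
congruent to $\Lambda_w(\alpha)$ modulo $p^{[n+L]}$.
\item If $p>n$, then $DF_w(X)\subset p^{n-1}W$ and
\[
 p^{1-n}DF_w(z)\equiv\fli_w(\sigma(z))\pmod p\qquad(z\in X).
\]
For $n\ge2$, the function $\sum_{l=0}^{n-2}F_{e_0^lw}$ has these two
properties for every odd $p$.
\item If $N=2$ and $w=e_2e_0^{n-2}e_1$, then $F_w-F_n(z_1)$ is constant, so
\eqref{besser} holds for $p>n$. For $p\le n$ it fails, and it also fails for
every other function $\sum_{k<n}a_k\log^k(z)\Li_{n-k}(z)$ with $a_k\in\C_p$.
\end{enumerate}
\end{theorem}

For odd $p$, the identity \eqref{identity} applies to all tuples of units of
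$W$, even if some are congruent to $1$ or to each other. For $p=2$ it applies
to those with $z_i\equiv\alpha_i\pmod4$. Its case $w=e_2e_1$ reads
\[
 \log(1-z)+z\sum_{k\ge1}\Li_k(1/z)=\sum_{x\in\Z[1/p],\ 0<x<1}\frac{\alpha^x}{x}.
\]

We prove uniqueness only in one variable. Take $N=2$ and write $z$ for $z_1$.
For $\bk=(k_1,\dots,k_r)$ put $|\bk|=\sum k_j$, and write $F_\bk$ and
$\fli_\bk$ for the functions attached to
$e_2e_0^{k_r-1}e_1\cdots e_0^{k_1-1}e_1$. Let $I$ be the series $G$ for $N=1$.
Its coefficients are all the iterated integrals of $dz/z$ and $dz/(1-z)$. Let
$\cV_n$ be the $W$-module with basis the functions $p^{-\ell(w)}I(z)[w]$,
$\ell(w)\le n$.

\begin{theorem}\label{unique}
Let $n\ge2$, $p>2^{n-1}$ and $f\in\cV_n$. Then $pDf(X)\subset W$, and the
reduction of $pDf$ determines $f$ modulo $W+p\cV_n$. This reduction depends
only on $z\bmod p$ if and only if $f$ is congruent modulo $p\cV_n$ to a
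$W$-linear combination of
\[
 1,\quad p^{-1}\log z,\quad p^{-1}\log(1-z),\quad
 p^{-1-|\bk|}F_\bk\quad(0<|\bk|<n),
\]
all of which belong to $\cV_n$.
\end{theorem}

At the points $z=\alpha$, the formula for $\sum_lM[e_0^lw]$ is in substance
Jarossay's description of the limit of the iterated Frobenius~\cite{J2}. What
is new in part (1) is that it holds on the whole polydisc around $\alpha$. We
take from \cite{J1} the idea of extracting the coefficient of $t^q$ from a
Frobenius equation, and from \cite{Cha} the idea of obtaining the ideals
$p^{[j]}$ by comparing two lifts of Frobenius. The passage from $\mu$ to
$\mu^{-1}$ imitates Lappo-Danilevsky's solution of the Riemann--Hilbert problem.

\section{The proof}

We use Coleman functions in the form constructed by
Berkovich~\cite[\S1.6 and Ch.~9]{Ber}. They form a sheaf of rings on each
smooth $\C_p$-analytic space, stable under differentiation and pullback. On a
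connected space, such a function is constant if its differential vanishes, and
is zero if it vanishes on a nonempty open set. A unipotent integrable system
has a full set of Coleman solutions on a simply connected space, such as a
punctured line or $\mathcal M_{0,n}$. Near $t=0$ the coefficients of $G$ are
polynomials in $\log t$ and in multiple polylogarithm series. These satisfy a
unipotent system on the space $\mathcal M_{0,N+3}$ of pairs $(z,t)$, see
\cite{Gon} and \cite[\S4]{FJ}. Thus $G$ is a Coleman function of $(z,t)$.

By a \emph{Fuchsian system} we mean an equation
$dY=\sum_sy_s\,d\log(t-s)\,Y$, where the $y_s$ are finitely many series with no
term of length $0$. Near a singular point, with parameter $u=t-s$ or $u=1/t$,
an invertible solution is uniquely of the form $hu^Z$, with $Z$ constant and
$h$ analytic and invertible. We call $Z$ its \emph{exponent} there. The series
$h$ is analytic on every open disc around the point which contains no other
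singular point. The $\Phi_i$ and the exponents of $G$ are Coleman functions of
$z$, as one sees by evaluating $G$ along local sections close to the singular
points. The solution
\[
 Y=\mu^{-1}(G)
\]
of \eqref{KZ} with $A_i$ in place of $e_i$ has exponent $e_0$ at $0$ and
$-e_i$ at $1/z_i$.

\begin{proposition}\label{primitive}
Polynomials $F_w$ as in the first assertion of Theorem~\ref{main} exist.
\end{proposition}

\begin{proof}
Put $E=\sum z_ie_i$ and $\mathcal D=D+(1-t)\partial_t$. Let $\delta$ be the
derivation with $\delta e_0=[E,e_0]$ and $\delta e_i=(z_i-1)[e_i,e_0]$. Write
\eqref{KZ} as $\partial_tG=\Omega G$. One checks that
\[
 \mathcal D\log(1-z_it)=-z_i,\qquad (\mathcal D-1)\Omega=-\frac{e_0}{t^2},
 \qquad \delta\Omega=\frac{1-t}{t}[\Omega,e_0].
\]
Since $\partial_t\mathcal D=(\mathcal D-1)\partial_t$, both sides of
\[
 \mathcal DG-\frac{1-t}{t}e_0G=\delta G+GE
\]
solve $\partial_tU=\Omega U+(\delta\Omega)G$. Both have constant term $E$ at
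$t=0$, where the constant term is obtained by setting $t$ and $\log t$ equal
to $0$. So they are equal. Constant terms at $t=1/z_i$ give a case of
Goncharov's differential equation:
\begin{equation}\label{DPhi}
 D\Phi_i=\delta\Phi_i+\big((z_i-1)e_0-z_ie_i\big)\Phi_i+\Phi_iE.
\end{equation}
As $1=z_N$, this defines derivations $\partial_1,\dots,\partial_N$ of weight
$-1$ on the polynomial ring over $\Z$ in the symbols $\Phi_i[w]$, such that
$Df=\sum_jz_j\partial_jf$.

Let $P=(z_1/(1-z_1))^{e_N}\,\Phi_N|_{e_0=0}$, and note that
$\log(z_1/(1-z_1))=\Phi_N[e_1]-\Phi_1[e_0]$. By \eqref{DPhi} we have $DP=PE$,
that is, $DP[w'e_j]=z_jP[w']$. Define
\[
 F_w=\sum_{s\ge0}(-1)^s\sum_{1\le i,j_1,\dots,j_s\le N}
 P[e_ie_{j_1}\cdots e_{j_s}]\,\partial_{j_s}\cdots\partial_{j_1}A_i[w].
\]
This finite sum has the required weight and denominators, and $DF_w$
telescopes to $\sum_iz_iA_i[w]$.
\end{proof}

A \emph{bound} is a positive function $\nu$ on words, unchanged by permuting
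the letters of a word, with $\nu(\emptyset)=1$ and
$\nu(w)\nu(w')\le\nu(ww')$. We write $f\prec\nu$ if $|f[w]|\le\nu(w)$ for all
$w$. Such series form a ring, which contains the inverse of each of its
elements with $f[\emptyset]=1$. If all $\Phi_i\prec\nu$, then $\mu$ and
$\mu^{-1}=\sum(1-\mu)^j$ preserve this ring.

Suppose that the $z_i$ are units. As an index, $\alpha$ will run over the
distinct elements among the $\alpha_i$, and
$e_\alpha=\sum_{\alpha_i=\alpha}e_i$. Let $q>1$ be a power of $p$. The tuple
$(\alpha^{1/q})_\alpha$ lies in $X$, possibly for a smaller $N$, and takes
finitely many values as $q$ varies. Let $\tilde Y$ be the solution $Y$ for
this tuple, with its letters replaced by $qe_0$ and $qe_\alpha$. We shall study
\[
 g(t)=\tilde Y(t)\,Y(t^q)^{-1}.
\]
Let $\Delta_\alpha$ be the disc $|u|<1$, where $u=1-\alpha^{1/q}t$. We say
that $\nu$ is \emph{adapted} to $z$ if there are numbers $0<\rho_1<\rho\le1$
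and constant series $\Psi_\alpha$, all independent of $q$, with the following
properties.
\begin{enumerate}
\item[(a)] $\Phi_i\Psi_{\alpha_i}^{-1}\prec\nu$ for all $i$.
\item[(b)] For all $q$ and $\alpha$, the annulus $\rho_1<|u|^q<1$ contains no
singular point of $G(t^q)$, and on it
\[
 G(t^q)=TJ\Psi_\alpha u^{-q\mu(e_\alpha)}.
\]
Here $J$ is analytic on $\Delta_\alpha$ and equals $1$ at $u=0$, while $T$ is
analytic on the annulus and $T\prec\nu$ for the norm
$\|\sum a_ju^j\|=\sup|a_j|\rho^{j/q}$. The empty word has coefficient $1$ in
$T$, $J$ and $\Psi_\alpha$.
\end{enumerate}

\begin{proposition}\label{gauge}
Let $\nu$ be adapted to $z$. Then $g$ is analytic on the complement $V$ in
$\mathbb P^1$ of the discs $|u|^q\le\rho_1$. Its Taylor coefficients $g_j$ at
$0$ satisfy $g_j\prec\nu$, and $\Phi_i\prec\nu$ for all $i$.
\end{proposition}

\begin{proof}
Put $\gamma=\mu(g)=\mu(\tilde Y)G(t^q)^{-1}$. It is analytic on $|t|<1$, with
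$\gamma(0)=1$. On $\Delta_\alpha$ we have $\tilde Y=\tilde hu^{-qe_\alpha}$
with $\tilde h$ analytic. Hence on the annulus
\begin{equation}\label{factor}
 \gamma T=\mu(\tilde h)\Psi_\alpha^{-1}J^{-1},
\end{equation}
and the right side is analytic on all of $\Delta_\alpha$. In particular
$\gamma$ is analytic on the annuli.

We show by induction on $\ell(w)$ that $\gamma[w]$ is analytic on $V$, that
$\|\gamma[w]\|\le\nu(w)$ on each annulus, and that its Taylor coefficients at
$0$ are bounded by $\nu(w)$. This is clear for $w=\emptyset$. For other $w$,
the differential equations and the induction hypothesis show that $d\gamma[w]$
is analytic on $V$ apart from at most simple poles at $0$ and $\infty$. Its
residues at $0$ and on the annuli vanish, and therefore so does its residue at
$\infty$. It is thus the differential of an analytic function on $V$, from
which the Coleman function $\gamma[w]$ differs by a constant.

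By \eqref{factor}, the principal part of $\gamma[w]$ on an annulus equals that
of
\[
 -\sum_{w=w'w'',\ w''\ne\emptyset}\gamma[w']\,T[w''].
\]
So it has norm at most $\nu(w)$, and it is bounded by $\nu(w)$ outside
$\Delta_\alpha$. By the Mittag-Leffler decomposition, $\gamma[w]$ is the sum of
its principal parts minus their values at $0$. This completes the induction.

Taking the coefficient of $u^0$ in \eqref{factor} we now get
$\mu(\tilde h|_{u=0})\Psi_\alpha^{-1}\prec\nu$. The coefficient of $w$ in
$\tilde h|_{u=0}$ is $q^{\ell(w)}$ times one of finitely many numbers. Letting
$q$ increase gives $\Psi_\alpha^{-1}\prec\nu$. By (a), $\Phi_i\prec\nu$. Thus
the bounds for $\gamma$ pass to $g=\mu^{-1}(\gamma)$.
\end{proof}

\begin{lemma}\label{good}
If $z\in X$, then $\nu(w)=\max_{k\ge\ell(w)}|p^k/k!|$ is a bound adapted to
$z$, and $\Phi_i[w]\in p^{[\ell(w)]}$.
\end{lemma}

\begin{proof}
The function $\nu$ is a bound because $p^{[a]}p^{[b]}\subset p^{[a+b]}$. Take
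$\rho_1=|p|$ and $\rho=1$. For $\alpha=\alpha_i$ define $t_0$ by
$1-z_it_0=-(-u)^q$. Since $z_it^q=(z_i/\alpha)(1-u)^q$, the difference
$\epsilon=t^q-t_0$ lies in $pW[u]$. On the annulus, $t^q$ therefore lies in
the open disc of radius $|u|^q$ around $t_0$, on which $G$ is analytic.
Writing $\partial_t^kG=\Omega_kG$, we have
\[
 T:=G(t^q)G(t_0)^{-1}=\sum_{k\ge0}\frac{\epsilon^k}{k!}\,\Omega_k(t_0).
\]
Now $\Omega_k[w](t_0)/k!$ is the $k$-th Taylor coefficient of an
$\ell(w)$-fold iterated integral, and is at most $k^{\ell(w)}|u|^{-qk}$ in
absolute value. So each $T[w]$ converges uniformly on closed subannuli.
Moreover $\Omega_k[w]$ vanishes for $k<\ell(w)$ and is a polynomial over $W$ in
$1/t$ and the $1/(1-z_jt)$. At $t=t_0$ these have Laurent expansions in $u$
with coefficients in $W$. Hence the Laurent coefficients of $T[w]$ lie in
$p^{[\ell(w)]}$. Finally $G(t_0)=h_i(t_0)\Phi_iu^{-q\mu(e_i)}$, so we may take
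$J=h_i(t_0)$ and $\Psi_\alpha=\Phi_i$.

Proposition~\ref{gauge} gives $\Phi_i\prec\nu$. Its proof computes $\gamma$
and $\Psi_\alpha^{-1}$ from the series $T$ within the complete field $W[1/p]$,
so $\Phi_i[w]\in p^{[\ell(w)]}$.
\end{proof}

To treat congruent $z_i$ we need the following residue formula.

\begin{corollary}\label{residue}
The exponents of an invertible Coleman solution of a Fuchsian system,
including the one at $\infty$, have sum zero.
\end{corollary}

\begin{proof}
This is clear if there is at most one finite singular point. Otherwise, by an
affine change of variable, a substitution of letters and right multiplication
by a constant, it suffices to treat $Y$. Let $Z$ and $\tilde Z$ be the
exponents of $Y$ and $\tilde Y$ at $\infty$. If $z\in X$, then $g$ is analytic
at $\infty$, so $Z=\tilde Z/q$. As $q$ increases, $\tilde Z/q$ tends to its
part of length one, which is $\sum_{i\ge1}e_i-e_0$. The Coleman function
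$Z+e_0-\sum_{i\ge1}e_i$ of $z$ thus vanishes on $X$. Its Taylor series at a
point of $X$ is then zero, so it vanishes everywhere.
\end{proof}

Let $d(w)$, the depth of $w$, be the number of its letters other than $e_0$.

\begin{lemma}\label{general}
If $|z_i-\alpha_i|<R$ for all $i$, there is a bound
$\nu(w)=C_{d(w)}\theta^{\ell(w)}$ with $\theta<1$ which is adapted to $z$.
\end{lemma}

\begin{proof}
Let $\rho_1$ be the maximum of $R^p$ and the $|z_i-\alpha_i|$. Choose
$\rho_1<\rho<\eta<R$ with $\rho\in|\C_p^\times|$, and put $\theta=\eta/R$. Call
a series \emph{tame} if $|f[w]|\theta^{-\ell(w)}$ is bounded in each depth,
using the supremum norm for functions. Tame series form a ring. Substituting
tame series with no terms of depth $0$ into any series with bounded functions
as coefficients gives a tame series, since only finitely many terms contribute
to each depth.

Fix $\alpha$, and put $v=1-\alpha t$ and $\Sigma=\{j:\alpha_j=\alpha\}$. On
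$|v|\le\eta$ we have $|\log^k(t)/k!|\le\theta^k$, so $t^{\pm e_0}$ and
$f_j=t^{-e_0}e_jt^{e_0}$ are tame there. We construct constants $B_j$ for
$j\in\Sigma$, and a series $K$ analytic on $|v|<1$, such that
\[
 dK=\sum_{j=1}^Nf_jK\omega_j-\sum_{j\in\Sigma}KB_j\omega_j,\qquad K|_{v=0}=1.
\]
In depth $0$ take $K=1$ and $B_j=0$. Suppose that they are known in depths less
than $d$. The depth $d$ part of $B_j$ is determined by requiring that
$f_jK-KB_j$ vanish at $1/z_j$ in depth $d$. The depth $d$ part of $K$ is then
found by integration. Evaluation at $1/z_j$, division by $1-z_jt$ and
integration are bounded operations if the disc is slightly shrunk. By
induction the $B_j$ are tame, and $K$ is tame on each disc $|v|\le\eta'$ with
$\rho_1<\eta'<\eta$.

Take new letters $y_j$, $j\in\Sigma$, and the Coleman solution of
$dU=\sum_{j\in\Sigma}y_j\omega_jU$ which on $|v|>\rho_1$ equals
$hv^{-\sum y_j}$, with $h$ analytic and $h(\infty)=1$. Let $\Theta_j$ be its
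constant term at $1/z_j$ for the parameter $1-z_jt$. Now substitute $y_j=B_j$
and put $B=\sum B_j$. The series $K^{-1}t^{-e_0}G$ solves the same equation as
$U$. Hence on the punctured disc $|v|<1$,
\[
 G=t^{e_0}KU\Psi_\alpha
\]
for a constant $\Psi_\alpha$. For $j\in\Sigma$ it follows that
$\Phi_j\Psi_\alpha^{-1}=z_j^{-e_0}K(1/z_j)\Theta_j$, which is tame. By
Corollary~\ref{residue} the exponents of $U$ at the points $1/z_j$ have sum
$-B$. Comparison with those of $G$ gives
$\mu(e_\alpha)=\Psi_\alpha^{-1}B\Psi_\alpha$.

Write $1-\alpha t^q=1-(1-u)^q=-(-u)^q(1+\epsilon)$. If $0<j<q$ and
$|q/j|=|p|^a$, then $|\binom qj|=|p|^a$ and
$q-j\le q(1-p^{-a})\le aq(1-1/p)$. For $R^p<|u|^q<1$ this yields
\[
 |\epsilon|\le|p|\,|u|^{-q(1-1/p)}<1,\qquad |1-\alpha t^q|=|u|^q.
\]
So the factorization in (b) holds with $J=1$ and
\[
 T=t^{qe_0}K(t^q)h(t^q)(1+\epsilon)^{-B}.
\]
On $|u|^q=\rho$ this series is tame, with constants independent of $q$. In
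depth $0$ the coefficients of $T$ and of $\Phi_j\Psi_\alpha^{-1}$ are bounded
by $\theta^{\ell(w)}$. We may therefore take $C_0=1$ and choose
$C_1,C_2,\dots$ successively so large that (a) and (b) hold and
$C_dC_{d'}\le C_{d+d'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts (1) and (2)]
Let $\nu$ be adapted to $z$. Write $Y=(\sum H_jt^j)t^{e_0}$ and
$\tilde Y=(\sum\tilde H_jt^j)t^{qe_0}$, so that $g_q=\tilde H_q-H_1$. Denote
the coefficients of the equation of $\tilde Y$ by $qe_0$ and
$q\tilde A_\alpha$. Lemma~\ref{good}, applied to the tuple
$(\alpha^{1/q})_\alpha$, shows that $\tilde A_\alpha\equiv e_\alpha\pmod q$
coefficientwise. The differential equations give
\[
 (1-\ad e_0)H_1=M,\qquad
 \Big(\frac jq-\ad e_0\Big)\tilde H_j
 =\sum_\alpha\tilde A_\alpha\sum_{0\le i<j}\alpha^{(j-i)/q}\tilde H_i.
\]
With $S=(1-\ad e_0)\tilde H_q$ we obtain
\begin{equation}\label{key}
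 M=S-(1-\ad e_0)g_q.
\end{equation}

For $0<j<q$ the inverse of $j/q-\ad e_0$ is
$\sum_{k\ge1}(q/j)^k(\ad e_0)^{k-1}$, which preserves integrality. To compute
$S$ modulo $q$ we may therefore replace $\tilde A_\alpha$ by $e_\alpha$ in the
recursion. Then no word in $S$ begins with $e_0$. Since $w$ does not end with
$e_0$, its coefficient is found by treating $\ad e_0$ as left multiplication
by $e_0$. The result is the part of the sum $\Lambda_w(\alpha)$ in which all
$x_j$ belong to $q^{-1}\Z$.

Since $w$ neither begins nor ends with $e_0$, every series $f$ satisfies
\[
 \sum_{l=0}^L\big((1-\ad e_0)f\big)[e_0^lw]=f[e_0^Lw].
\]
Apply this to \eqref{key}, use $g_q\prec\nu$, and let $q$ increase. We get
\[
 \Big|\sum_{l=0}^LM[e_0^lw]-\Lambda_w(\alpha)\Big|\le\nu(e_0^Lw).
\]
The bound of Lemma~\ref{general} gives \eqref{identity}, and the bound of
Lemma~\ref{good} gives the congruence in (1).

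The terms of $\Lambda_w(\alpha)$ with all $x_j\in p^{-1}\Z$ add up to
$p^{n-1}\fli_w(\alpha^{1/p})$, and the others lie in $p^nW$. For $k\ge1$ the
valuation of $p^k/k!$ is at least $k-(k-1)/(p-1)$. This is at least $p-1$ when
$k\ge p$, so $p^{[n]}=p^nW$ for $p>n$. For odd $p$ it is at least $(k+1)/2$,
so $p^{[2n-2]}\subset p^nW$ for $n\ge2$. Taking $L=0$ and $L=n-2$ proves (2).
\end{proof}

\begin{remark}
The domain in \eqref{identity} cannot be enlarged if the identity is to hold
for all words. The depth one part of $A_i$ is $z_i^{-\ad e_0}e_i$, so for
$w=e_i$ the identity says $z_i\exp(-\log z_i)=\alpha_i$. This forces
$|z_i-\alpha_i|<R$.
\end{remark}

\section{The case of one variable}

In this section $N=2$ and $(z_1,z_2)=(z,1)$. We first identify Besser's
function and treat the small primes, and then prove uniqueness.

\begin{proof}[Proof of Theorem~\ref{main}, part (3)]
Put $\lambda(z,y)=\sum_{k\ge1}\Li_k(z)y^{k-1}$ and $a=\ad e_0$. We work modulo
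the words in which $e_1$ or $e_2$ is repeated. Let $\{i,j\}=\{1,2\}$. Modulo
$e_i$ we have $\Phi_i=G(1/z_i)=(1+\lambda(z_j/z_i,a)e_j)z_i^{-e_0}$. Hence
\begin{align*}
 \mu(e_i)&=z_i^{a}\big(e_i+[e_i,\lambda(z_j/z_i,a)e_j]\big),\\
 A_i&=z_i^{-a}e_i+[\lambda(z_j/z_i,a)z_j^{-a}e_j,\,z_i^{-a}e_i],
\end{align*}
and therefore
\[
 \sum_{l,k\ge0}M[e_0^le_2e_0^ke_1]\,x^ly^k
 =z^{-y}\big(z\lambda(1/z,x-y)-\lambda(z,y)\big).
\]
Coleman's relation $\Li_k(z)+(-1)^k\Li_k(1/z)=-\log^k(z)/k!$
\cite[Prop.~6.4]{Col} says that $\lambda(1/z,-y)=\lambda(z,y)+(z^y-1)/y$.
Setting $x=0$ and using $\Li_0(z)=z/(1-z)$, we find
\[
 M[e_2e_0^{n-2}e_1]=-(1-z)\sum_{k=0}^{n-1}\frac{(-\log z)^k}{k!}\Li_{n-1-k}(z)
 =DF_n(z).
\]
Thus the Coleman function $F_w-F_n$ is constant.

Now let $p\le n$, and suppose that $F=\sum_{k<n}a_k\log^k(z)\Li_{n-k}(z)$
satisfies \eqref{besser}. Write
$DF/(1-z)=\sum_{k<n}c_k\log^k(z)\Li_{n-1-k}(z)$. For a root of unity
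$\alpha\in X$, $z=\alpha\exp(x)$ and $|x|<|p|$, Taylor's formula gives
\[
 f:=\frac{p^{1-n}DF}{1-z}
 =p^{1-n}\sum_{l\ge0}\frac{Q(l)}{l!}\Li_{n-1-l}(\alpha)\,x^l,\qquad
 Q(l)=\sum_{k<n}c_k\,k!\binom lk.
\]
By \cite[Cor.~2.2]{Bes}, which holds for every $p$, one has
$p^{-j}\Li_j(\alpha)\equiv-\fli_j(\sigma(\alpha))/(1-\alpha)$ modulo $p$ for
$j\ge1$. Choose $\alpha$ so that these reductions are nonzero for $0<j<n$. The
values $\Li_0(\alpha)$ and $\Li_{-1}(\alpha)=\alpha/(1-\alpha)^2$ are units.

By assumption $|f(\alpha)|=1$, so $|Q(0)|=1$. Also
$|f(\alpha(1+py))-f(\alpha)|\le|p|$ for $y\in W$. This function of $y$ is a
power series convergent on $|y|\le1$, and $\Fbar_p$ is infinite, so the
inequality holds for all $|y|\le1$. Cauchy's estimate on $|x|<|p|$ now gives
$|Q(l)|\le|p|$ for $0<l<n$ and $|Q(n)|\le|n!|<1$. But $\deg Q<n$, so
$\sum_{l=0}^n(-1)^l\binom nlQ(l)=0$. This is a contradiction.
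\end{proof}

For uniqueness we use a formula of Hirose, Murahara and
Saito~\cite[Prop.~2.1]{HMS}. Consider the $2^j-1$ series
$\sum_{0<n_1<\dots<n_r}z^{n_r}/(n_1^{k_1}\cdots n_r^{k_r})$ with
$0<|\bk|\le j$. The determinant of their coefficients of $z,\dots,z^{2^j-1}$
is, up to sign, a product of integer powers of factorials $i!$ with $i<2^j$.
So for $p>2^j$ the $2^j$ polynomials $\fli_\bk$ with $|\bk|\le j$, including
$\fli_\emptyset=1$, are linearly independent over $\Fbar_p$. They have degree
less than $p$, so the $\fli_\bk(z^{1/p})$ are linearly independent over
$\Fbar_p(z)$.

\begin{proof}[Proof of Theorem~\ref{unique}]
Note that $p>n$. Put $I_w=p^{-\ell(w)}I(z)[w]$. Then
\begin{equation}\label{DI}
 pDI_{e_0w}=(1-z)I_w,\qquad pDI_{e_1w}=zI_w.
\end{equation}
We have $I(z)=\Phi_2|_{e_2=0}\,z^{e_0}$. By Lemma~\ref{good}, $f$ and $pDf$
therefore map $X$ to $W$ for all $f\in\cV_n$.

Let $F$ be a polynomial over $\Z_{(p)}$ of weight $j\le n$ in the coefficients
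of the $\Phi_i$. We claim that $p^{-j}F\in\cV_j$. Indeed,
$DF=z(\partial_1F+\partial_2F)+(1-z)\partial_2F$. By induction and \eqref{DI},
$p^{-j}F$ differs from an element of $\cV_j$ by a constant. This constant lies
in $W$ by Lemma~\ref{good}. So the functions listed in the theorem lie in
$\cV_n$.

Let $\cE_j$ be the $\Fbar_p(z)$-vector space with basis the words in $e_0,e_1$
of length at most $j$. Define a linear map $\partial$ by
$\partial(e_0w)=(1-z)w$, $\partial(e_1w)=zw$ and $\partial\emptyset=0$. It maps
$\cE_j$ onto $\cE_{j-1}$, with kernel of dimension $2^j$. For $j\le n$ let
$\ev$ be the linear map sending $w$ to $I_w\bmod p$. Its target is the space
of functions $X\to\Fbar_p$ modulo those supported on finitely many residue
classes. Let $\cK_j\subset\cE_j$ consist of the $\xi$ for which $\ev(\xi)$
depends only on $z\bmod p$.

For $z\in X$, the power series $I_w(z+pz(1-z)y)$ converges on $|y|\le1$ and
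maps $W$ to $W$. It therefore reduces to a polynomial in $y$, whose linear
coefficient is the reduction of $pDI_w(z)$. By \eqref{DI},
\begin{equation}\label{kill}
 \ev(\partial\xi)=0\qquad(\xi\in\cK_j).
\end{equation}

We show by induction that $\ev$ is injective on $\cE_j$ for $j<n$. This is
clear for $j=0$. If it holds for $j-1$, then $\cK_j\subset\ker\partial$ by
\eqref{kill}, so $\dim\cK_j\le2^j$. By Theorem~\ref{main}(2), $\ev(\cK_j)$
contains the $2^j$ independent functions $\fli_\bk(\sigma(z))$ with
$|\bk|\le j$. So $\ev$ is injective on $\cK_j$. Since $\cK_j$ contains the
kernel of $\ev$ on $\cE_j$, that kernel is zero.

Let $f\in\cV_n$, and view its class $\bar f$ modulo $p\cV_n$ as a combination
of words with coefficients in $\Fbar_p$. The reduction of $pDf$ is
$\ev(\partial\bar f)$. If it vanishes, then $\partial\bar f=0$. As $z$ and
$1-z$ are independent over $\Fbar_p$, it follows that $\bar f$ is a multiple of
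the empty word. This proves the first assertion.

If the reduction depends only on $z\bmod p$, then $\partial^2\bar f=0$ by
\eqref{kill}. Hence $\bar f$ lies in the span of $\emptyset$, $e_0$, $e_1$ and
the $(e_0e_1-e_1e_0)w$ with $\ell(w)\le n-2$. This space has dimension
$2^{n-1}+2$, which is also the number of functions listed in the theorem. For
those functions $pDf$ reduces to $0$, $1-z$, $-z$ and $\fli_\bk(\sigma(z))$,
so their classes lie in this space. Apart from the first, these reductions are
linearly independent over $\Fbar_p$, because $z=\sigma(z)^p$ and
$\deg\fli_\bk<p$. The classes therefore form a basis, which proves the second
assertion.
\end{proof}

\end{document}
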